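\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\title[Optimal bounds for the volume of tubes]{Heat flow and optimal bounds for the volume of tubes of real algebraic sets}
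\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the volume of the neighborhood of a possibly singular real algebraic set of codimension $c$ inside a ball of the euclidean space or of the sphere. In terms of the degree of the complexification, the constants in our bounds are optimal up to an absolute factor. In terms of the degree of the equations, we determine the worst case in a euclidean ball, for every radius, up to a factor $C^c$. This improves results of Basu and Lerario \cite{BL} and of Lotz \cite{Lotz}. The bounds follow from a comparison theorem: the Gaussian measure of a tube is at most $K_c$ times the degree times the measure of the tube around a linear space, where $K_c$ depends only on $c$ and tends to $1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $Z$ be a real algebraic set of dimension at most $m$, in $\R^n$ or in $S^n$, and let $x$ be a random point of a ball of radius $\sigma$. How likely is $x$ to fall within distance $\varepsilon$ of $Z$? The purpose of this paper is to find the order of magnitude of the worst case. Throughout, $0\le m<n$, we write $c:=n-m$, and $C$ denotes absolute constants.

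The question is central to the probabilistic analysis of condition numbers \cite{BuCu}. Bounds were given by Wongkew \cite{Wongkew}, with unspecified dependence on $n$, by B\"urgisser, Cucker and Lotz \cite{BCL} for hypersurfaces, and by Lotz \cite{Lotz} for smooth complete intersections. For an arbitrary $Z\subset\R^n$ defined by polynomials of degree at most $\delta$, Basu and Lerario \cite[Theorem 1.1]{BL} proved
\begin{equation}\label{eq:BL}
\PP(\dist(x,Z)\le\varepsilon)\le 4\left(\frac{4n\delta\varepsilon}{\sigma}\right)^{c}\left(1+\frac{(4\delta+1)\varepsilon}{\sigma}\right)^m .
\end{equation}
Later work has enlarged the class of sets. Zhang and Kileel \cite{ZK} treat semialgebraic sets and polynomial images, with bounds that for varieties with $m\ll n$ scale like those of \cite{BL}, and Lezeau and Lotz \cite{LL} treat Pfaffian hypersurfaces. Our first result improves \eqref{eq:BL} and identifies the true behaviour in all the parameters.

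\begin{theorem}\label{thm:main}
Let $Z\subset\R^n$ be the common zero set of finitely many real polynomials of degree at most $\delta$, with $\dim_\R Z\le m$. Let $x$ be uniformly distributed in a ball $B(p,\sigma)$. Then for every $\varepsilon>0$
\begin{equation}\label{eq:main}
\PP(\dist(x,Z)\le\varepsilon)\le\sqrt{\pi(n+1)}\left((2\delta-1)\sqrt{\frac{en}{c}}\;\frac{\varepsilon}{\sigma}\right)^{c}.
\end{equation}
Moreover, for all $n,m,\varepsilon,\sigma$ and $\delta\ge2$, the supremum of this probability over all such $Z$ lies between $C^{-c}\Phi$ and $C^c\Phi$, where
\begin{equation}\label{eq:Phi}
\Phi:=\min\left\{1,\ \delta^c\min\Big\{1,\frac{n\varepsilon}{\sigma}\Big\}\left(\sqrt{\frac nc}\;\frac\varepsilon\sigma\right)^{c-1}\right\}.
\end{equation}
\end{theorem}

The bound \eqref{eq:main} is smaller than \eqref{eq:BL} for all values of the parameters. For fixed $c$, the growth $n^c$ is replaced by $n^{(c+1)/2}$, which is exact by \eqref{eq:Phi}. The last factor of \eqref{eq:BL}, which is exponentially large when $\varepsilon/\sigma\gg1/(m\delta)$, disappears.

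The constants can be determined more precisely if the complexity of $Z$ is measured by its geometric degree.

\begin{definition}
The degree of a complex algebraic set is the sum of the degrees of its irreducible components. For an integer $D\ge 1$, a closed set $Z\subset\R^n$ is \emph{of type $(m,D)$} if it is contained in an algebraic subset of $\CC^n$ of dimension at most $m$ and degree at most $D$.
\end{definition}

The sets in Theorem \ref{thm:main} are of type $(m,(2\delta-1)^c)$, by Lemma \ref{lem:degree}. Let $\omega_k$ be the volume of the unit ball of $\R^k$. A more precise form of the next result is Theorem \ref{thm:affine}.

\begin{theorem}\label{thm:degree}
If $Z\subset\R^n$ is of type $(m,D)$, then for every ball $B(p,\sigma)$ and every $\varepsilon>0$
\[
\vol\{x\in B(p,\sigma)\mid\dist(x,Z)\le\varepsilon\}\le C\,D\,\vol(S^m)\,\omega_c\,\sigma^m\varepsilon^c .
\]
For each $n$, $m$ and even $D$, the statement fails with any $C<\frac12$.
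\end{theorem}

The proofs in \cite{BCL,Lotz,BL} expand the volume by Weyl's tube formula and estimate each curvature term. We use no curvature and no smoothing. We regard the Gaussian measure of $\R^n$ as a singular measure on $\CC^n$, let it evolve by the heat equation, and integrate it over a complex variety containing $Z$. After normalization this integral increases with time, and its limit is at most the degree. This gives our main technical result, in which $n$ does not appear.

\begin{theorem}[Gaussian comparison]\label{thm:gauss}
Let $Z\subset\R^n$ be of type $(m,D)$, let $L\subset\R^n$ be a linear subspace of dimension $m$, and let $x$ be a standard Gaussian vector in $\R^n$.
\begin{enumerate}
\item[(A)] For every $t>0$,
\[
\E\, e^{-\dist(x,Z)^2/2t}\le D\cdot\E\, e^{-\dist(x,L)^2/2t}=D\Big(\frac t{1+t}\Big)^{c/2}.
\]
\item[(B)] For every $\varepsilon>0$,
\[
\PP(\dist(x,Z)\le\varepsilon)\le K_c\,D\cdot\PP(\dist(x,L)\le\varepsilon),
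\]
where $K_c<\infty$ depends only on $c$ and $\lim_{c\to\infty}K_c=1$. In particular $K_c\le C$.
\end{enumerate}
\end{theorem}

\begin{remark}
Several ideas used below come from elsewhere. Bounds linear in the degree are known for \emph{complex} tubes, see \cite{BCL2}. Berndtsson \cite{Berndtsson} estimated the volume of a complex variety near a real submanifold and applied this to its real points. Proposition \ref{prop:heat} is a monotonicity formula in the style of Hamilton \cite{Hamilton}, sharpened by the complex structure. Proposition \ref{prop:mean} is a Gaussian variant of the area bound of Brendle and Hung \cite{BH} and of Zhu's moving-centre formula \cite{Zhu}. Lemma \ref{lem:anti} is inspired by the improvements of Markov's inequality due to Eldan and Lee \cite{EL} and Lehec \cite{Lehec}. For $c=1$ and $t\to0$, part (A) reduces to Kane's bound $D/\sqrt{2\pi}$ for the Gaussian area of a hypersurface \cite{Kane}.
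\end{remark}

\begin{remark}
Two questions on constants are left open. We do not know whether one can take $K_c=1$ for each fixed $c$. Nor do we know the best replacement for $2\delta-1$ in Lemma \ref{lem:degree}, although Remark \ref{rem:bezout} shows that it is not $\delta$.
\end{remark}

On the sphere, with the geodesic distance, we obtain the following improvement of \cite[Theorem 1.3]{BL}, whose leading term is of order $(8n\delta\sin\varepsilon/\sin\sigma)^c$. The spherical analogue of Theorem \ref{thm:degree} is part of Theorem \ref{thm:sphere}.

\begin{theorem}\label{thm:sphereintro}
Let $Z\subset S^n$ be the common zero set of finitely many homogeneous polynomials of degree at most $\delta$, with $\dim_\R Z\le m$. Let $0<\sigma,\varepsilon\le\frac\pi2$ and let $x$ be uniformly distributed in $B(p,\sigma)\subset S^n$. Then
\[
\PP(\dist(x,Z)\le\varepsilon)\le13\sqrt{n+1}\left((2\delta-1)\sqrt{\frac{en}c}\;\frac{\sin\varepsilon}{\sin\sigma}\right)^c .
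\]
If $\sigma=\frac\pi2$, the factor $13\sqrt{n+1}$ can be replaced by $10$.
\end{theorem}

\subsection{Conic condition numbers}
Let $\mathrm d_{\sin}(a,b)$ be the sine of the angle between $a,b\in S^n$, and let $B_{\sin}(a,u):=\{\mathrm d_{\sin}(a,\cdot)\le u\}$. A set $\Sigma=-\Sigma\subset S^n$ of ill-posed inputs defines the conic condition number $\mathscr C(x):=1/\mathrm d_{\sin}(x,\Sigma)$. The next theorem sharpens the solution of \cite[Problem 17]{BuCu} given in \cite[Theorem 1.5]{BL}. It also removes the hypothesis $t\ge m(8n\delta+8\delta+1)/u$ made there.

\begin{theorem}\label{thm:cond}
Suppose that $\Sigma\subseteq Z$, with $Z$ as in Theorem \ref{thm:sphereintro}. Then for all $0<u\le1$ and $t\ge1$
\[
\sup_{a\in S^n}\ \underset{x\in B_{\sin}(a,u)}{\PP}\{\mathscr C(x)\ge t\}\le13\sqrt{n+1}\left(\frac{2\delta-1}{ut}\sqrt{\frac{en}c}\right)^c .
\]
If $u=1$, the factor $13\sqrt{n+1}$ can be replaced by $10$.
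\end{theorem}

\subsection{Structure of the paper}
Section \ref{sec:gauss} passes from real equations to complex varieties, establishes two monotonicity formulas and an anti-concentration lemma, and proves Theorem \ref{thm:gauss}. Section \ref{sec:affine} contains the upper bounds and the examples for Theorems \ref{thm:main} and \ref{thm:degree}. Section \ref{sec:sphere} proves Theorems \ref{thm:sphereintro} and \ref{thm:cond}. Theorems \ref{thm:main}, \ref{thm:sphereintro} and \ref{thm:cond} use only part (A) of Theorem \ref{thm:gauss}.

\section{Gaussian comparison}\label{sec:gauss}

\subsection{From real equations to complex varieties}

\begin{notation}
We write $\cU(Z,\varepsilon)$ for the closed $\varepsilon$-neighborhood of $Z$, and we always assume $Z\neq\emptyset$. The standard Gaussian measure of $\R^n$ is $\gamma$. We view $\CC^n=\R^n\oplus i\R^n$ as a euclidean space of dimension $2n$, with real scalar product $\langle\cdot,\cdot\rangle$.
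\end{notation}

We use three standard facts on degrees, see \cite[Example 8.3.1]{Fulton} and \cite[Lecture 18]{Harris}.
\begin{enumerate}
\item[(D1)] $\deg(V\cap V')\le\deg V\cdot\deg V'$.
\item[(D2)] Joining an irreducible variety to a point, finite or at infinity, raises its dimension by at most one and does not raise its degree.
\item[(D3)] An irreducible variety of dimension $m$ and degree at most $D$ lies in an affine subspace of dimension at most $m+D-1$.
\end{enumerate}
By (D2) we can replace components of small dimension by cylinders. So a set of type $(m,D)$ lies in a complex variety of \emph{pure} dimension $m$ and degree at most $D$.

The following lemma is a variant of the polar construction of \cite{BB,BL}.

\begin{lemma}\label{lem:degree}
If $Z\subset\R^n$ is defined by polynomials $P_1,\dots,P_k$ of degree at most $\delta$ and $\dim_\R Z\le m$, then $Z$ is of type $(m,(2\delta-1)^c)$.
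\end{lemma}

\begin{proof}
The Zariski closure of $Z$ in $\CC^n$ has dimension at most $m$. Hence, in generic real linear coordinates $(u,v)\in\R^c\times\R^m$, the projection $Z\to\R^m$ has finite fibers. Let $Q:=\sum P_j^2$ and consider the map $\nabla_uQ:\CC^n\to\CC^c$. Over a nonempty Zariski open set $U\subset\CC^c$ its fibers have dimension at most $m$. Fix $\zeta\in U\cap\R^c$; then $s\zeta\in U$ for all but finitely many $s\in\CC$.

Let $Y$ be the union of those components of $\{(x,s)\in\CC^{n+1}\mid\nabla_uQ(x)=s\zeta\}$ on which $s$ is not constant. Then $\dim Y\le m+1$, so $V:=Y\cap\{s=0\}$ has dimension at most $m$. By (D1), $\deg V\le(2\delta-1)^c$.

If $(u_0,v_0)\in Z$, then $u_0$ is a strict local minimum of $Q(\cdot,v_0)$. Therefore, for real $s\to0$, the function $Q(\cdot,v_0)-s\langle\zeta,\cdot\rangle$ has local minima $u_s\to u_0$. For all small $s\ne0$ the point $(u_s,v_0,s)$ lies in $Y$, and so $(u_0,v_0)\in V$.
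\end{proof}

\begin{remark}\label{rem:bezout}
One cannot replace $(2\delta-1)^c$ by $C\delta^c$. Let $\{\ell_1,\dots,\ell_{32}\ge0\}$ be a regular $32$-gon inscribed in the unit circle. The quadratic equations $x_1^2+x_2^2=1$ and $y_j^2=\ell_j(x)$ have exactly $32\cdot2^{30}=2^{35}$ solutions in $\R^{34}$. The $k$-th cartesian power of this set has $2^{35k}$ points and codimension $34k$.
\end{remark}

\subsection{Two monotonicity formulas}

For the rest of this section $V\subset\CC^n$ has pure dimension $m$ and degree at most $D$. Integrals over $V$ are taken on its regular part, with respect to $2m$-dimensional volume (counting measure if $m=0$). At a regular point $y$, we denote by $v^T$ and $v^N$ the orthogonal projections of a vector $v$ on the tangent space $T=T_yV$ and on the normal space $N=N_yV$. We need the following classical facts, see \cite[Chapter 3]{Chirka} and \cite[5.4.19]{Federer}.
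\begin{enumerate}
\item[(V1)] For all $z\in\CC^n$ and $r>0$ we have $\vol(V\cap B(z,r))\le D\omega_{2m}r^{2m}$. If $z\in V$, then also $\vol(V\cap B(z,r))\ge\omega_{2m}r^{2m}$.
\item[(V2)] $V$ is area minimizing, hence stationary: $\int_V\dv_T\xi=0$ for every compactly supported $C^1$ vector field $\xi$ on $\CC^n$. Here $\dv_T\xi$ is the trace on $T$ of the derivative of $\xi$.
\end{enumerate}
By (V1) and a cutoff, (V2) extends to fields that have Gaussian decay together with their derivatives. The same growth bound justifies all differentiations under the integral sign below. Beyond these facts, the complex structure enters through the next lemma.

\begin{lemma}\label{lem:trace}
Let $\Pi$ be the orthogonal projection on a complex subspace of $\CC^n$ of complex dimension $c$. Let $\Pi_1,\Pi_2$ be the orthogonal projections on $\R^n$ and $i\R^n$. Then $\tr(\Pi\Pi_1)=\tr(\Pi\Pi_2)=c$.
\end{lemma}

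\begin{proof}
Conjugating by multiplication by $i$ fixes $\Pi$ and exchanges $\Pi_1$ and $\Pi_2$. So the two traces are equal, and their sum is $2c$.
\end{proof}

For $t>0$ define a measure on $V$ by
\[
\mathrm d\mu_t(y):=\frac1{(2\pi)^m(t(1+t))^{m/2}}\exp\Big(-\frac{|\re y|^2}{2(1+t)}-\frac{|\im y|^2}{2t}\Big)\dd y .
\]

\begin{proposition}\label{prop:heat}
The mass $\mu_t(V)$ is nondecreasing in $t$, and $\mu_t(V)\le D$.
\end{proposition}

\begin{proof}
We have $\mu_t(V)=(2\pi)^c(t(1+t))^{c/2}\int_VG_t$, where
\[
G_t(y):=\frac1{(2\pi)^n(t(1+t))^{n/2}}\exp\Big(-\frac{|\re y|^2}{2(1+t)}-\frac{|\im y|^2}{2t}\Big)
\]
solves $\partial_tG_t=\frac12\Delta G_t$ on $\CC^n$. By (V2) applied to $\nabla G_t$, the tangential part of the Laplacian integrates to zero. Therefore
\[
\frac{\mathrm d}{\mathrm dt}\int_VG_t=\frac12\int_V\tr_N\nabla^2G_t=\frac12\int_V\Big(\tr_N\nabla^2\log G_t+|(\nabla\log G_t)^N|^2\Big)G_t .
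\]
By Lemma \ref{lem:trace}, $\tr_N\nabla^2\log G_t=-\frac c{1+t}-\frac ct$. This term cancels against the derivative of $(t(1+t))^{c/2}$, so $\mu_t(V)$ is nondecreasing. By (V1), $\int_Ve^{-|y|^2/2(1+t)}\le D(2\pi(1+t))^m$. Hence $\mu_t(V)\le D(1+1/t)^{m/2}$, which tends to $D$ as $t\to\infty$.
\end{proof}

Now set
\[
k_t(z):=(2\pi t)^{-m}e^{-|z|^2/2t},\qquad\Theta_t(x):=\int_Vk_t(y-x)\dd y,\qquad\tau:=\frac t{1+t}.
\]
Completing the square in $x$ gives, for every Borel function $\Psi\ge0$ on $\R^n\times V$,
\begin{multline}\label{eq:fubini}
\int_{\R^n}\int_V\Psi(x,y)\,k_t(y-x)\dd y\dd\gamma(x)\\
=\tau^{c/2}\int_V\int_{\R^n}\Psi\Big(\frac{\re y}{1+t}+\sqrt\tau\,g,\ y\Big)\dd\gamma(g)\dd\mu_t(y).
\end{multline}
In particular, by Proposition \ref{prop:heat},
\begin{equation}\label{eq:theta}
\int_{\R^n}\Theta_t\dd\gamma\le D\tau^{c/2}.
\end{equation}

\begin{proposition}\label{prop:mean}
Let $y_0\in V$, $v\in\CC^n$ and $h(y):=\langle v,y-y_0\rangle$. Let $f:\R\to[0,\infty)$ be convex and $C^2$, with $f,f',f''$ of at most exponential growth. Then $W(t):=\int_Vf(h(y))\,k_t(y-y_0)\dd y$ satisfies
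\[
W'(t)=\frac12\int_V\Big(f(h)\frac{|(y-y_0)^N|^2}{t^2}+f''(h)|v^T|^2\Big)k_t(y-y_0)\dd y,
\]
and $W(t)\ge f(0)$ for all $t>0$.
\end{proposition}

\begin{proof}
Translate so that $y_0=0$, and let $\xi(y):=k_t(y)\big(f(h)\,y/t+f'(h)\,v\big)$. In its divergence the two terms containing $\langle v^T,y^T\rangle$ cancel, which leaves
\[
\dv_T\xi=\Big(\frac{2m}tf(h)-\frac{|y^T|^2}{t^2}f(h)+f''(h)|v^T|^2\Big)k_t .
\]
Add $2f(h)\,\partial_tk_t=f(h)\big(|y|^2/t^2-2m/t\big)k_t$ and integrate using (V2). This gives the formula for $W'$, so $W$ is nondecreasing. The lower bound in (V1) gives $\liminf_{t\to0}W(t)\ge f(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gauss}(A)]
Choose $V\supseteq Z$ as above. Let $y_0\in Z$ be a nearest point to $x$, and let $\nu:=x-y_0$. Then
\begin{equation}\label{eq:shift}
k_t(y-x)=e^{-|\nu|^2/2t}\,e^{\langle\nu,y-y_0\rangle/t}\,k_t(y-y_0).
\end{equation}
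For fixed $t$, Proposition \ref{prop:mean} with $f=\exp$ and $v=\nu/t$ gives $\Theta_t(x)\ge e^{-|\nu|^2/2t}$. Now use \eqref{eq:theta}.
\end{proof}

\subsection{Anti-concentration of the distance}

Part (A) and Markov's inequality give part (B) only with a constant of order $\sqrt c$. The next lemma recovers this loss. From now on, $o(1)$ refers to $c\to\infty$, and
\[
\alpha:=c^{-1/16}.
\]
Recall that the points having a unique nearest point in a given nonempty closed subset of $\R^n$ form a Borel set of full measure.

\begin{lemma}\label{lem:anti}
Let $N\subset\CC^n$ be a complex subspace of dimension $c$, let $b\in N$, let $S\subset\R^n$ be closed and nonempty, and let $0<R\le2\sqrt c$ and $w\ge1$. Let $\mathcal E$ be the set of $g\in\R^n$ that have a unique nearest point $s\in S$, and for which $\nu:=g-s$ satisfies
\[
|\nu|\le R\qquad\text{and}\qquad|\nu-g^N-b|\le2\alpha\sqrt c .
\]
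Then, with an $o(1)$ that depends only on $c$,
\[
\int_{\mathcal E}e^{(|\nu|^2-R^2)/2w}\dd\gamma(g)\le(1+o(1))\frac w{\sqrt{\pi c}} .
\]
\end{lemma}

\begin{proof}
Assume $15\alpha<1$. The operator $Hg:=\re(g^N)$ on $\R^n$ is symmetric, with $0\le H\le1$ and $\langle g,Hg\rangle=|g^N|^2$. By Lemma \ref{lem:trace}, $\tr H=c$. So $|g^N|^2$ has mean $c$ and variance at most $2c$. By Chebyshev's inequality, outside a set of measure at most $3/(\alpha^2c)=o(c^{-1/2})$ we have
\[
\big||g^N|^2-c\big|\le\alpha c\qquad\text{and}\qquad|\langle b,g\rangle|\le\alpha\sqrt c\,|b| .
\]
Let $\mathcal E'$ be the part of $\mathcal E$ where these inequalities hold, and put $\psi:=\mathbf 1_{\mathcal E'}\,e^{(\dist(\cdot,S)^2-R^2)/2w}$. Since the integrand is at most $1$ and $w\ge1$, it suffices to bound $\int\psi\dd\gamma$.

For $g\in\mathcal E'$ we have $|Hg|\le|g^N|\le2\sqrt c$, and hence $|b|\le6\sqrt c$. Since $\nu$ is real,
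\[
\langle\nu,Hg\rangle=\langle\nu,g^N\rangle\ge|g^N|^2+\langle b,g\rangle-4\alpha c\ge(1-11\alpha)c .
\]
Consider the flow $g_\theta:=e^{-\theta H}g$ for $0\le\theta\le\alpha$. It satisfies $|g_\theta-g|\le\theta|Hg|$ and $|g_\theta-g+\theta Hg|\le\frac12\theta^2|Hg|$. Thus, for $g\in\mathcal E'$,
\begin{align*}
\dist(g_\theta,S)^2\le|\nu+g_\theta-g|^2&\le|\nu|^2-2\theta\langle\nu,Hg\rangle+8\theta^2c\\
&\le R^2-2\theta(1-15\alpha)c .
\end{align*}
Now let $g\in\R^n$ be arbitrary. If $0\le\theta_1\le\theta\le\alpha$ and $g_{\theta_1}\in\mathcal E'$, the last inequality gives $\psi(g_\theta)\le e^{-(1-15\alpha)c(\theta-\theta_1)/w}$. Letting $\theta_1$ approach the infimum of such times, we obtain
\begin{equation}\label{eq:orbit}
\int_0^\alpha\psi(g_\theta)\dd\theta\le\frac w{(1-15\alpha)c}.
\end{equation}

Let $\varphi$ be the density of $\gamma$ and let $q(g,\theta):=e^{-\theta c}\varphi(g_\theta)$. A change of variables gives $\int\psi\dd\gamma=\int\psi(g_\theta)q(g,\theta)\dd g$ for every $\theta$. Since $\partial_\theta q=(\langle g_\theta,Hg_\theta\rangle-c)q$,
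\[
\int\max_{0\le\theta\le\alpha}q\dd g\le1+\int_0^\alpha\!\!\int(\partial_\theta q)_+\dd g\dd\theta=1+\alpha\int(\langle g,Hg\rangle-c)_+\dd\gamma .
\]
The last integral is a convex function of the eigenvalues of $H$. These range in the polytope $\{\beta\in[0,1]^n\mid\sum\beta_j=c\}$, whose vertices are $0/1$ vectors. So the integral is at most $\E(\chi^2_c-c)_+=(1+o(1))\sqrt{c/\pi}$. Averaging over $\theta$ and using \eqref{eq:orbit},
\[
\int\psi\dd\gamma\le\frac w{(1-15\alpha)c}\Big(\frac1\alpha+(1+o(1))\sqrt{\frac c\pi}\Big)=(1+o(1))\frac w{\sqrt{\pi c}} .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:gauss}(B)}

Let $F_c(\varepsilon):=\PP(\chi^2_c\le\varepsilon^2)=\gamma(\cU(L,\varepsilon))$. Define $K_c$ as the supremum of the ratio $\gamma(\cU(Z,\varepsilon))/(DF_c(\varepsilon))$ over all $n,D,Z,\varepsilon$ with the given $c$. Taking $Z=L$ shows that $K_c\ge1$. Write
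\[
\lambda:=\varepsilon^2/c,\qquad\ell:=(1-\lambda)\sqrt c,\qquad\Lambda(t):=e^{\varepsilon^2/2t}\tau^{c/2},
\]
and, if $\lambda<1$,
\[
t_0:=\frac\lambda{1-\lambda},\qquad\Lambda:=\Lambda(t_0)=(\lambda e^{1-\lambda})^{c/2}.
\]
In $F_c(\varepsilon)=\Gamma(c/2)^{-1}\int_0^{\varepsilon^2/2}z^{c/2-1}e^{-z}\dd z$ substitute $z=\frac{\varepsilon^2}2e^{-2s/\sqrt c}$, and use $e^{-v}\le1-v+v^2/2$ for $v\ge0$. For $\lambda<1$ this gives
\begin{equation}\label{eq:chi}
F_c(\varepsilon)\ge\frac{a_c\Lambda}{\sqrt\pi}\int_0^\infty e^{-\ell s-s^2}\dd s,\qquad a_c:=\sqrt{\frac{4\pi}c}\,\frac{(c/2e)^{c/2}}{\Gamma(c/2)}=1+o(1).
\end{equation}
If $\lambda<1$, part (A) gives $\gamma(\cU(Z,\varepsilon))\le D\Lambda$, and $\ell\le\sqrt c$. If $\lambda\ge1$, then $F_c(\varepsilon)\ge F_c(\sqrt c)$. Hence $K_c<\infty$.

It remains to show that the ratio is at most $1+o(1)$ along any sequence of data with $c\to\infty$. Passing to a subsequence, we may assume that $\ell$ is bounded above or that $\ell\to+\infty$.

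Suppose first that $\ell$ is bounded above. By the central limit theorem $F_c(\varepsilon)$ stays away from zero, so we may assume that $D$ is bounded. By (D3), $Z$ is covered by $D$ real affine subspaces of codimension $c-D+1$. Translating a linear subspace does not increase the Gaussian measure of its tube. So, by the central limit theorem again,
\[
\gamma(\cU(Z,\varepsilon))\le DF_{c-D+1}(\varepsilon)=(1+o(1))DF_c(\varepsilon).
\]

Suppose now that $\ell\to+\infty$. By \eqref{eq:chi} it is enough to prove
\begin{equation}\label{eq:goal}
\gamma(\cU(Z,\varepsilon))\le(1+o(1))\frac{D\Lambda}{\sqrt\pi\,\ell}.
\end{equation}
Let $\eta:=c^{-1/4}/\ell$ and $I:=[(1-\eta)t_0,t_0]$. For $t\in I$, the number $z:=\lambda/\tau-1=\lambda(1/t-1/t_0)$ satisfies $0\le z\le2(1-\lambda)\eta=2c^{-3/4}$. Moreover $\log(\Lambda(t)/\Lambda)=\frac c2(z-\log(1+z))\le cz^2/4$. Therefore, uniformly in $t\in I$,
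\begin{equation}\label{eq:window}
\Lambda(t)\le(1+o(1))\Lambda,\qquad\frac{\varepsilon^2}\tau\le4c,\qquad1\le\frac t\tau\le1+t_0=\frac{\sqrt c}\ell .
\end{equation}

Choose $V\supseteq Z$ as before. If $x$ has a unique nearest point $y_0\in Z$, put $\nu=\nu(x):=x-y_0$. Call a regular point $y\in V$ \emph{aligned with $x$} if
\[
|\nu-(x-y)^N|\le\alpha\varepsilon,\qquad N=N_yV .
\]
Let $\Theta^*_t(x)$ be the integral of $k_t(y-x)$ over the points $y$ aligned with $x$. Let $A$ be the set of such $x$ with $|\nu|\le\varepsilon$ and $e^{|\nu|^2/2t_0}\Theta_{t_0}(x)\le c$. By \eqref{eq:theta} and Markov's inequality,
\begin{equation}\label{eq:notA}
\gamma(\cU(Z,\varepsilon)\setminus A)\le D\Lambda/c=o(D\Lambda/\ell).
\end{equation}

\smallskip\noindent\emph{Step 1: aligned points carry enough mass.} We claim that, uniformly in $x\in A$,
\begin{equation}\label{eq:aligned}
\frac1{|I|}\int_Ie^{|\nu|^2/2t}\,\Theta^*_t(x)\dd t\ge1-o(1).
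\end{equation}
Apply Proposition \ref{prop:mean} with $v=\nu/t_0$ and
\[
f(h):=\tfrac2c(\sinh s-s),\qquad s:=\max\{h+\log c,\ 0\}.
\]
This function is $C^2$, with $0\le f\le f''\le e^h$ and $f(0)=1-o(1)$. Where $f(h)\ne0$ we have $h\ge-\log c$, and so $h\le t_0h/t+2\eta\log c$ for $t\in I$. By \eqref{eq:shift},
\begin{equation}\label{eq:compare}
f(h)\,k_t(y-y_0)\le(1+o(1))\,e^{|\nu|^2/2t}\,k_t(y-x)\qquad(t\in I).
\end{equation}
For $t=t_0$ this holds without the $o(1)$. Hence $f(0)\le W(t)\le W(t_0)\le c$ on $I$.

Let $\beta(t)\in[0,1]$ be the fraction of $W(t)$ that comes from points not aligned with $x$. Since $\nu-(x-y)^N=\nu^T+(y-y_0)^N$, these points satisfy $|\nu^T|^2+|(y-y_0)^N|^2>\alpha^2\varepsilon^2$. As $f''\ge f$ and $t\le t_0$, Proposition \ref{prop:mean} gives $W'\ge\frac{\alpha^2\varepsilon^2}{2t_0^2}\beta W$ on $I$. Using $\varepsilon^2/t_0=\ell\sqrt c$, we get
\[
\frac1{|I|}\int_I\beta(t)\dd t\le\frac{2t_0}{\alpha^2\varepsilon^2\eta}\log\frac c{f(0)}=2c^{-1/8}\log\frac c{f(0)}=o(1).
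\]
The aligned points contribute at least $(1-\beta(t))f(0)$ to $W(t)$. So \eqref{eq:aligned} follows from \eqref{eq:compare}.

\smallskip\noindent\emph{Step 2: integration in $x$.} Integrate \eqref{eq:aligned} over $A$ and apply \eqref{eq:fubini}. This gives
\[
(1-o(1))\,\gamma(A)\le\frac1{|I|}\int_I\Lambda(t)\int_VE_t(y)\dd\mu_t(y)\dd t,
\]
where, writing $\bar x:=\re y/(1+t)$ and $x=\bar x+\sqrt\tau\,g$,
\[
E_t(y):=\int e^{(|\nu(x)|^2-\varepsilon^2)/2t}\,\mathbf 1\{|\nu(x)|\le\varepsilon,\ y\text{ aligned with }x\}\dd\gamma(g).
\]
By \eqref{eq:window}, Lemma \ref{lem:anti} applies with
\[
N=N_yV,\quad S=\frac{Z-\bar x}{\sqrt\tau},\quad b=\frac{(\bar x-y)^N}{\sqrt\tau},\quad R=\frac\varepsilon{\sqrt\tau},\quad w=\frac t\tau .
\]
It yields $E_t(y)\le(1+o(1))/(\sqrt\pi\,\ell)$, uniformly in $y$ and $t$. Since $\mu_t(V)\le D$, we conclude that $\gamma(A)\le(1+o(1))D\Lambda/(\sqrt\pi\,\ell)$. Together with \eqref{eq:notA}, this proves \eqref{eq:goal}.\qed

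\section{The affine case}\label{sec:affine}

\subsection{Upper bounds}

Put $\kappa_k:=(2\pi e/k)^{k/2}$ and $\kappa_0:=1$. Standard estimates for the Gamma function give
\begin{equation}\label{eq:stirling}
\kappa_k\le\sqrt{\pi(k+1)}\,\omega_k,\qquad\sqrt2\,\kappa_k\le\vol(S^k)\le2\kappa_k,\qquad\omega_{k+1}\le\sqrt{\frac{2\pi}{k+1}}\,\omega_k .
\end{equation}
Since $1\le(n/m)^m\le e^c$, we also have
\begin{equation}\label{eq:kappa}
(n/c)^{c/2}\kappa_n\le\kappa_m\kappa_c\le(en/c)^{c/2}\kappa_n .
\end{equation}
We first restate Theorem \ref{thm:gauss} for a weight that is at least $1$ on $B(p,\sigma)$.

\begin{lemma}\label{lem:weight}
Let $Z\subset\R^n$ be of type $(m,D)$ and let $\rho(x):=\exp\big(\frac m2(1-|x-p|^2/\sigma^2)\big)$. Then for all $t,\varepsilon>0$
\begin{align}
\int_{\R^n}e^{-\dist(x,Z)^2/2t}\rho(x)\dd x&\le D\kappa_m\sigma^m(2\pi t)^{c/2},\label{eq:wA}\\
\int_{\cU(Z,\varepsilon)}\rho(x)\dd x&\le K_cD\kappa_m\sigma^m\omega_c\varepsilon^c .\label{eq:wB}
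\end{align}
\end{lemma}

\begin{proof}
Apply Theorem \ref{thm:gauss} to $(Z-p)/a$ for $a>0$, and use $\frac t{1+t}\le t$ and $F_c(r)\le(2\pi)^{-c/2}\omega_cr^c$. This gives both inequalities with $e^{-|x-p|^2/2a^2}$ in place of $\rho$ and $(2\pi a^2)^{m/2}$ in place of $\kappa_m\sigma^m$. Take $a^2=\sigma^2/m$ and multiply by $e^{m/2}$. If $m=0$, let $a\to\infty$ instead.
\end{proof}

\begin{theorem}\label{thm:affine}
Let $Z\subset\R^n$ be of type $(m,D)$ and let $x$ be uniformly distributed in $B(p,\sigma)$. Then for every $\varepsilon>0$
\begin{align}
\vol(\cU(Z,\varepsilon)\cap B(p,\sigma))&\le\frac{K_c}{\sqrt2}\,D\vol(S^m)\,\omega_c\,\sigma^m\varepsilon^c,\label{eq:a1}\\
\PP(\dist(x,Z)\le\varepsilon)&\le\sqrt{\pi(n+1)}\,D\Big(\sqrt{\frac{en}c}\,\frac\varepsilon\sigma\Big)^c,\label{eq:a2}
\end{align}
and, if $c\ge2$,
\begin{equation}\label{eq:a3}
\PP(\dist(x,Z)\le\varepsilon)\le2D\Big(\sqrt{\frac{2en}{c-1}}\,\frac\varepsilon\sigma\Big)^{c-1}.
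\end{equation}
\end{theorem}

\begin{proof}
Since $\rho\ge1$ on the ball, \eqref{eq:a1} follows from \eqref{eq:wB} and \eqref{eq:stirling}. By \eqref{eq:wA} with $t=\varepsilon^2/c$, the same volume is at most $D\kappa_m\kappa_c\sigma^m\varepsilon^c$. Dividing by $\omega_n\sigma^n$ and using \eqref{eq:stirling} and \eqref{eq:kappa}, we get \eqref{eq:a2}.

For \eqref{eq:a3} assume $p=0$ and $\sigma=1$. By (D2), the closure $\widehat Z$ of the cone $\R\cdot Z$ is of type $(m+1,D)$. Its neighborhoods are star-shaped with respect to the origin. The density of $\gamma$ decreases along rays, and $\gamma(B(0,\sqrt{2n}))\ge\frac12$. Comparing the two measures on each ray, we find
\[
\PP(\dist(x,Z)\le\varepsilon)\le\PP\big(x\in\cU(\widehat Z,\varepsilon)\big)\le2\gamma\big(\cU(\widehat Z,r)\big),\qquad r:=\sqrt{2n}\,\varepsilon .
\]
By Theorem \ref{thm:gauss}(A) with $t=r^2/(c-1)$, we have $\gamma(\cU(\widehat Z,r))\le D(er^2/(c-1))^{(c-1)/2}$.
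\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degree}]
The inequality is \eqref{eq:a1}. For the last assertion, let $Z$ be a union of $D/2$ round $m$-spheres centered at $p$, with distinct radii in $(\sigma',\sigma)$. Then $Z$ is of type $(m,D)$. As $\varepsilon\to0$, the volume of its tube is asymptotic to $\vol_m(Z)\,\omega_c\varepsilon^c\ge\frac D2\vol(S^m)(\sigma')^m\omega_c\varepsilon^c$. Now let $\sigma'\to\sigma$.
\end{proof}

\subsection{The worst case for every radius}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:degree} and \eqref{eq:a2} give \eqref{eq:main}. For the rest, assume $p=0$ and $\sigma=1$. If $n\varepsilon\le1$, the upper bound $C^c\Phi$ follows from \eqref{eq:main}. If $n\varepsilon\ge1$, it follows from \eqref{eq:a3} when $c\ge2$, and it is trivial when $c=1$.

For the lower bound we construct a random union of $m$-spheres near the boundary of the ball. Write $x=(u,v)\in\R^{c-1}\times\R^{m+1}$ and set
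\[
J:=\Big[-\frac1{4\sqrt n},\frac1{4\sqrt n}\Big],\quad J_0:=\Big[1-\frac1{2n},1\Big],\quad\Omega:=\{x\mid u\in J^{c-1},\ |x|\in J_0\}.
\]
For $u\in J^{c-1}$ we have $|u|^2\le c/(16n)$. Since $(m+1)c\ge n$, the slice of $\Omega$ over $u$ has volume at least
\[
\omega_{m+1}(1-|u|^2)^{(m+1)/2}\Big(1-\big(1-\tfrac1{2n}\big)^{m+1}\Big)\ge\frac{\omega_{m+1}\,e^{-c/16}}{4c}.
\]
By \eqref{eq:stirling} and $n!/(m+1)!\ge(n/e)^{c-1}$, we have $\omega_{m+1}/\omega_n\ge(n/(2\pi e))^{(c-1)/2}$. Hence
\begin{equation}\label{eq:Omega}
\vol(\Omega)\ge C^{-c}\omega_n .
\end{equation}

Let $k:=\lfloor(\delta+2)/3\rfloor\ge\delta/3$. Choose independent uniform points $r_j\in J_0$ and $a_{ijl}\in J$, for $1\le i\le c-1$ and $1\le j,l\le k$. Almost surely the $r_j$ are distinct. Let $L_1,\dots,L_k$ be the Lagrange interpolation polynomials for the nodes $r_1^2,\dots,r_k^2$, and define $Z$ by
\[
\prod_{j=1}^k(|x|^2-r_j^2)=0,\qquad\sum_{j=1}^kL_j(|x|^2)\prod_{l=1}^k(u_i-a_{ijl})=0\quad(1\le i\le c-1).
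\]
These equations have degree at most $\max\{2k,3k-2\}\le\delta$. The set $Z$ is the union of the $m$-spheres $\{|x|=r_j,\ u_i=a_{ijl_i}\text{ for all }i\}$, over all choices of $j,l_1,\dots,l_{c-1}$.

Fix $x\in\Omega$. Suppose that for one of these spheres
\begin{equation}\label{eq:close}
\big|r_j-|x|\big|\le\frac\varepsilon2\qquad\text{and}\qquad|a_{ijl_i}-u_i|\le\frac\varepsilon{2\sqrt c}\quad\text{for all }i .
\end{equation}
On the convex set $\{|u|\le\frac14,\ r\ge\frac12\}$, the function $\sqrt{r^2-|u|^2}$ is $\frac2{\sqrt3}$-Lipschitz in $r$ and $\frac1{\sqrt3}$-Lipschitz in $u$. So we can reach the sphere from $x$ by moving $u$ by at most $\frac\varepsilon2$ and moving $v$ radially by at most $\frac{\sqrt3}2\varepsilon$. Thus $\dist(x,Z)\le\varepsilon$.

Put $q_0:=\min\{1,n\varepsilon\}$ and $q_1:=\varepsilon\sqrt{n/c}$. Each $r_j$ satisfies its condition in \eqref{eq:close} with probability at least $q_0$, and each $a_{ijl}$ with probability at least $\min\{1,q_1\}$. Using $1-(1-q)^k\ge\frac12\min\{1,kq\}$, first in $l$ and then in $j$, we see that some sphere satisfies \eqref{eq:close} with probability at least
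\[
2^{-c}\min\big\{1,\ kq_0\min\{1,kq_1\}^{c-1}\big\}.
\]
If $kq_1\ge1$, then also $kq_0\ge1$, and this number is $2^{-c}$. Otherwise it is $2^{-c}\min\{1,k^cq_0q_1^{c-1}\}$. In both cases it is at least $6^{-c}\Phi$. By Fubini's theorem, some realization of $Z$ has $\vol(\cU(Z,\varepsilon)\cap\Omega)\ge6^{-c}\Phi\vol(\Omega)$. Now apply \eqref{eq:Omega}.
\end{proof}

\section{The spherical case}\label{sec:sphere}

\subsection{Tubes in spherical caps}

We regard $Z\subset S^n$ as a subset of codimension $c+1$ in $\R^{n+1}$ and apply Lemma \ref{lem:weight} there.

\begin{theorem}\label{thm:sphere}
Let $Z\subset S^n$ be of type $(m,D)$ in $\R^{n+1}$, let $0<\sigma,\varepsilon\le\frac\pi2$, and let $A$ be the set of points of $B(p,\sigma)\subset S^n$ at geodesic distance at most $\varepsilon$ from $Z$. Then
\begin{equation}\label{eq:s1}
\frac{\vol(A)}{\vol(B(p,\sigma))}\le2\sqrt{3\pi(n+1)}\,D\Big(\sqrt{\frac{en}c}\,\frac{\sin\varepsilon}{\sin\sigma}\Big)^c,
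\end{equation}
where $2\sqrt{3\pi(n+1)}$ can be replaced by $2\sqrt6$ if $\sigma=\frac\pi2$. Moreover
\begin{equation}\label{eq:s2}
\vol(A)\le C\,D\vol(S^m)\,\omega_c\,(\sin\sigma)^m\varepsilon^c,
\end{equation}
and for each $n,m,\sigma$ and even $D$ this fails with any $C<\frac12$.
\end{theorem}

\begin{proof}
Write $s:=\sin\sigma$, $a:=\sin\varepsilon$ and $t:=a^2/c$. If $\theta,q\in S^n$ make an angle at most $\phi\le\frac\pi2$, then for $\xi\ge0$
\[
|(1+\xi)\theta-(\cos\phi)q|^2\le(1+2\xi)\sin^2\phi+\xi^2 .
\]
Let $Z':=(\cos\varepsilon)Z$, which is of type $(m,D)$, and let $\rho$ be the weight of Lemma \ref{lem:weight} with center $(\cos\sigma)p$ and radius $s$. For $\theta\in A$ and $x=(1+\xi)\theta$, the last inequality and $\log(1+\xi)\ge\xi-\xi^2/2$ give
\begin{equation}\label{eq:radial}
\dist(x,Z')^2\le(1+2\xi)a^2+\xi^2,\qquad(1+\xi)^n\rho(x)\ge\exp\Big(c\xi-\frac{n\xi^2}{s^2}\Big).
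\end{equation}

To prove \eqref{eq:s1} we may assume $t\le s^2/n$, since otherwise the right-hand side exceeds $1$. Then \eqref{eq:radial} gives
\[
(1+\xi)^n\rho(x)\,e^{-\dist(x,Z')^2/2t}\ge e^{-c/2}e^{-3\xi^2/2t}.
\]
Integrating in polar coordinates and using \eqref{eq:wA},
\[
\vol(A)\,e^{-c/2}\cdot\tfrac12\sqrt{2\pi t/3}\le D\kappa_ms^m(2\pi t)^{(c+1)/2}.
\]
That is, $\vol(A)\le2\sqrt3\,D\kappa_m\kappa_cs^ma^c$. We have $\vol(B(p,\sigma))\ge\omega_ns^n$ and $\vol(B(p,\frac\pi2))\ge\kappa_n/\sqrt2$. So both forms of \eqref{eq:s1} follow from \eqref{eq:stirling} and \eqref{eq:kappa}.

We turn to \eqref{eq:s2}. If $t>4s^2/n$, then by \eqref{eq:stirling} and \eqref{eq:kappa}
\[
\vol(B(p,\sigma))\le\tfrac12\vol(S^n)s^n\le\kappa_ns^n\le2^{-c}\sqrt{\pi(c+1)}\,\kappa_m\omega_cs^ma^c,
\]
which implies \eqref{eq:s2}. If $t\le4s^2/n$, let
\[
\xi_0:=\frac a{\sqrt c\,(1+a\sqrt c)}\le\min\Big\{\sqrt t,\frac1c\Big\}.
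\]
For $0\le\xi\le\xi_0$, \eqref{eq:radial} gives $\dist(x,Z')^2\le(1+3/c)a^2$ and $(1+\xi)^n\rho(x)\ge e^{-4}$. By \eqref{eq:wB},
\[
e^{-4}\xi_0\vol(A)\le K_{c+1}D\kappa_ms^m\omega_{c+1}a^{c+1}(1+3/c)^{(c+1)/2}.
\]
With \eqref{eq:stirling} this gives $\vol(A)\le CD\vol(S^m)\omega_cs^ma^c(1+a\sqrt c)$. Since $a\le\varepsilon e^{-\varepsilon^2/6}$, we have $a^c(1+a\sqrt c)\le C\varepsilon^c$, and \eqref{eq:s2} follows.

For the last assertion, take $D/2$ disjoint round $m$-spheres in the interior of the cap, with euclidean radii close to $\sin\sigma$, and let $\varepsilon\to0$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:sphereintro} and \ref{thm:cond}}

\begin{proof}[Proof of Theorem \ref{thm:sphereintro}]
The equations of $Z$ define a cone in $\R^{n+1}$ of dimension at most $m+1$. By Lemma \ref{lem:degree}, it lies in a complex algebraic set of dimension at most $m+1$ and degree at most $(2\delta-1)^c$. Discard the components contained in the quadric $\{\sum x_j^2=1\}$. What remains contains $rZ$ for all $r>1$, hence also $Z$. Intersecting it with the quadric and using (D1), we see that $Z$ is of type $(m,2(2\delta-1)^c)$. Now apply \eqref{eq:s1}, noting that $4\sqrt{3\pi}<13$ and $4\sqrt6<10$.
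\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cond}]
Since $\Sigma\subseteq Z=-Z$, the inequality $\mathscr C(x)\ge t$ implies $\dist(x,Z)\le\arcsin(1/t)$. The set $B_{\sin}(a,u)$ is the union of two antipodal caps of radius $\arcsin u$, which overlap at most in a null set. Apply Theorem \ref{thm:sphereintro} to each cap.
\end{proof}

\end{document}
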